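\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\wt{\widetilde}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Pencils with moving ramification via the Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lian's formulas for the number of pencils on a general elliptic curve with prescribed ramification at moving points. The Wronskian turns the weighted count into an instance of B\'ezout's theorem. The count of covers $E\to\bP^1$ then follows by a change of basis in $\bC[x]$, and its explicit form and duality are derived by hand. The same method gives a closed formula in every positive genus, with no degeneration.
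\end{abstract}

\maketitle

\section{Introduction}

\begin{question}\label{question}
Fix a general pointed curve $(C,p_1,\ldots,p_n)$ of genus $g\ge1$ with $2g-2+n>0$, and put $r=n+3g$. Suppose that $d,d_1,\ldots,d_r$ are positive integers with
\begin{equation}\label{RH}
\sum_{i=1}^r(d_i-1)=2d+2g-2.
\end{equation}
In how many ways can one complete $p_1,\ldots,p_n$ to a list of distinct points $p_1,\ldots,p_r$ and choose a cover $f:C\to\bP^1$ of degree $d$ whose ramification index at $p_i$ is at least $d_i$ for all $i$?
\end{question}

Covers differing by an automorphism of $\bP^1$ are identified. We call the answer $N^g_{d_1,\ldots,d_r}$, and drop the superscript when $g=n=1$. Problems with fewer than $3g$ moving points reduce to this one, see \S\ref{numerology}.

Particular cases were solved by Harris \cite{harris}, Logan \cite{logan}, Osserman \cite{osserman}, and Farkas--Moschetti--Naranjo--Pirola \cite{fmnp}. Lian \cite{lian} solved the case $g=n=1$ completely and reduced the others to it. The purpose of this paper is to give a simpler proof of his results. The first of them counts pencils that may have base-points, with the weights recalled in Definition \ref{weight}. Write $C_j=\frac{1}{j+1}\binom{2j}{j}$.

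\begin{thm}[{\cite[Theorem 1.2]{lian}}]\label{weighted}
Suppose that $d\ge2$, $d_i\ge1$ and $d_1+d_2+d_3+d_4=2d+4$. On a general elliptic curve $(E,p_1)$, the weighted count of degree $d$ pencils with total vanishing at least $d_i$ at distinct points $p_i$, of which $p_2,p_3,p_4$ move, is
\[
\wt N_{d_1,d_2,d_3,d_4}=\frac{12C_{d-2}}{d}\prod_{i=1}^4(d_i-1).
\]
\end{thm}

For the count of covers, put $d_i'=d+2-d_i$ and
\begin{align*}
H(a,b,c)&=(a+b+c)(-a+b+c)(a-b+c)(a+b-c),\\
F(a,b,c;m)&=\frac{m(m^2-1)}{1680}\Big(35H(a,b,c)-(m^2-4)\big(14(a^2+b^2+c^2)-m^2-12\big)\Big).
\end{align*}

\begin{thm}[{\cite[Theorem 1.3]{lian}}]\label{unweighted}
Suppose that $d\ge2$, $1\le d_i\le d+1$ and $d_1+d_2+d_3+d_4=2d+4$. Then $N=N_{d_1,d_2,d_3,d_4}$ has the following three descriptions.
\begin{enumerate}[(a)]
\item $\displaystyle N=\int_{\Gr(2,d+1)}(8\sigma_{11}-2\sigma_1^2)\prod_{i=1}^4\ \sum_{u+v=d_i-2}\sigma_u\sigma_v$.
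\item $N$ is the constant term of $P_{d_1-1}P_{d_2-1}P_{d_3-1}P_{d_4-1}$, where $P_a=\sum_{k=0}^a(a-2k)q^{a-2k}$.
\item If $d_1\ge d_2\ge d_3\ge d_4$, then
\[
N=\begin{cases}F(d_2',d_3',d_4';d_1')&\text{if }d_1+d_4\ge d_2+d_3,\\
F(d_1,d_2,d_3;d_4)&\text{if }d_1+d_4\le d_2+d_3.\end{cases}
\]
\end{enumerate}
\end{thm}

The expressions in (c) are compact forms of the two polynomials of degree 7 in \cite[\S4.4]{lian}.

\begin{thm}[{\cite[Theorem 1.4]{lian}}]\label{duality}
Under the same hypotheses, $N_{d_1,d_2,d_3,d_4}=N_{d_1',d_2',d_3',d_4'}$.
\end{thm}

Liu--Osserman \cite{lo} had found the corresponding symmetry in genus 0.

In \cite{lian}, the four ramification conditions are imposed in succession. Excess components along the diagonals are subtracted at each step and controlled by limit linear series, and a product of four classes is expanded. Theorem \ref{unweighted} is then extracted using generating functions, a case analysis of Schubert numbers, and computer algebra. Theorem \ref{duality} is checked by computer.

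We impose all the conditions at once, as an equality of divisors
\[
\Wr(V)=\sum_i(d_i-1)p_i,
\]
where $\Wr(V)$ is the Wronskian of the pencil. This equation has no excess solutions, because a collision of two points would give a cover with too few branch points. In genus 1, once the line bundle is fixed, the two sides define maps to a single projective space, and Theorem \ref{weighted} is the product of their degrees. The weights are the coefficients of the powers of $q+q^{-1}$ in the basis of characters of $\mathrm{SL}_2$, so Theorem \ref{unweighted}(b) follows by linearity.

Several ingredients are not new. From \cite{lian} we keep the weights and their identification through the expansion of $\sigma_1^a$, the device of fixing the line bundle, and the use of generic smoothness of Hurwitz spaces for transversality. The relation between Wronskians and Schubert varieties goes back to Eisenbud--Harris \cite{eh}; for multiplicities in the fibers of the Wronski map of $\bP^1$, see Purbhoo \cite{purbhoo}. One of our two degrees is a case of de Jonqui\`eres' formula \cite[VIII.5]{acgh}. No statement of \cite{lian} is assumed.

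In higher genus, \cite[Theorem 1.5]{lian} expresses the answer as a sum over limit linear series on a comb curve, and the problem of finding a simple formula is left open there. Our method gives one. Define polynomials $\chi_e(x)$ by $\sum_{e\ge1}\chi_e t^{e-1}=(1-xt+t^2)^{-1}$, and a linear form on $\bC[x]$ by $\langle x^{2j}\rangle=C_j$ and $\langle x^{2j+1}\rangle=0$. On polynomials, primes denote derivatives in $x$. Square brackets denote extraction of a coefficient.

\begin{thm}\label{general}
The answer to Question \ref{question} is
\[
N^g_{d_1,\ldots,d_r}=\left\langle\chi_{d_1}\cdots\chi_{d_n}\cdot[t_{n+1}\cdots t_r]\,
\frac{\big(x+(x^2-4)\sum_{i>n}\chi''_{d_i}t_i\big)^g}{1-\sum_{i>n}\chi'_{d_i}t_i}\right\rangle .
\]
\end{thm}

Lian's degeneration formula is a formal consequence, see Corollary \ref{comb}.

The paper is organized as follows. In \S\ref{prelim} we set up notation and recall what we need about Hurwitz spaces and Schubert classes. Theorem \ref{weighted} is proved in \S\ref{sec_weighted}, and Theorems \ref{unweighted} and \ref{duality} in \S\ref{sec_unweighted}. The proof of Theorem \ref{general} occupies \S\ref{sec_general}, on which nothing earlier depends.

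\section{Preliminaries}\label{prelim}

\subsection{Conventions}
We work over $\bC$. By the Lefschetz principle, the results hold over every algebraically closed field of characteristic zero.

A \textbf{pencil} of degree $d$ on $C$ is a line bundle $L$ of degree $d$ with a two-dimensional subspace $V\subset H^0(L)$. The two orders $b_0<b_1$ to which its nonzero sections vanish at $p$ form its \textbf{vanishing sequence} at $p$, and $b_0+b_1$ is its \textbf{total vanishing}. Covers of $\bP^1$ correspond to pencils without base-points.

For a basis $u,v$ of $V$, the expression $u\,dv-v\,du$ is a section of $L^2\otimes K_C$. Its divisor is the \textbf{Wronskian} $\Wr(V)$. It has degree $2d+2g-2$, and its multiplicity at $p$ is $b_0+b_1-1$.

\subsection{Numerology}\label{numerology}
Throughout, $a_i=d_i-1$. If the $p_i$ are distinct, then by (\ref{RH}) a pencil has total vanishing at least $d_i$ at every $p_i$ if and only if $\Wr(V)=\sum a_ip_i$. In particular, ``at least'' may be replaced by ``exactly.''

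We use the Riemann Existence Theorem in the following form, see \cite{fulton69,br}. Fix $m\ge3$. Consider covers of $\bP^1$ of bounded degree which are \'etale away from $m$ ordered distinct points, together with a fixed number of marked points in the fibers over these. They are parametrized by a Deligne--Mumford stack $\cH_m$ which is finite and \'etale over $\cM_{0,m}$, and hence smooth of dimension $m-3$.

\begin{lem}\label{hurwitz}
Let $(C,p_1,\ldots,p_n)$ be general, and let $p_{n+1},\ldots,p_r$ be any points of $C$. Suppose that a cover $f:C\to\bP^1$ of degree at most $d$ is unramified outside $\{p_1,\ldots,p_r\}$.
\begin{enumerate}[(a)]
\item The values $f(p_1),\ldots,f(p_r)$ are distinct.
\item A first-order deformation of $(f,p_{n+1},\ldots,p_r)$ which fixes $(C,p_1,\ldots,p_n)$ and preserves the ramification index along each $p_i$ is trivial, up to automorphisms of $\bP^1$.
\end{enumerate}
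\end{lem}

\begin{proof}
We have $r\ge4$ and $\dim\cM_{g,n}=r-3$. If (a) fails, then $(C,p_1,\ldots,p_n)$ comes from a point of $\cH_{r-1}$. This stack has dimension $r-4$, so the curve is not general. By generic smoothness, the source map from $\cH_r$ to $\cM_{g,n}$, on the components where it is defined, is \'etale over a dense open set. A deformation as in (b) is a tangent vector to a fiber of this map, so it vanishes.
\end{proof}

We note two consequences of (a). First, the counts vanish if $d_i=1$ for some $i>n$, since $p_i$ could then be moved onto another marked point. Second, consider the analogue of Question \ref{question} with $m<3g$ moving points and $\sum(d_i-1)=2d-g-2+m$. The residual ramification divisor has degree $3g-m$, and by (a) it consists of distinct new points. The answer is therefore obtained by appending $3g-m$ indices equal to $2$ and dividing by $(3g-m)!$.

\subsection{Schubert calculus}
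Put $x=q+q^{-1}$ and $s=q-q^{-1}$, so that $s^2=x^2-4$. Then
\[
\chi_e=\frac{q^e-q^{-e}}{s}=q^{e-1}+q^{e-3}+\cdots+q^{1-e},
\]
and the $\chi_e$ with $e\ge1$ form a basis of $\bC[x]$. Expanding $sx^a$ by the binomial theorem gives
\begin{equation}\label{powers}
x^a=\sum_{0\le k\le a/2}c_{a-k,k}\,\chi_{a+1-2k},\qquad c_{a-k,k}=\binom ak-\binom a{k-1}.
\end{equation}
Write $\CT$ for the constant term in $q$. The form $\phi\mapsto-\frac12\CT(s^2\phi)$ takes the value $1$ on $\chi_e\chi_{e'}$ if $e=e'$, and $0$ otherwise. By (\ref{powers}) it sends $x^{2j}$ to $c_{j,j}=C_j$ and odd powers to $0$. Hence
\begin{equation}\label{bracket}
\langle\phi\rangle=-\tfrac12\CT(s^2\phi),\qquad\langle\chi_e\chi_{e'}\rangle=\delta_{e,e'}.
\end{equation}

On a Grassmannian of 2-planes, the Schubert class $\sigma_{a,b}$ is a Schur polynomial in the Chern roots of the dual tautological bundle. Setting these roots equal to $q,q^{-1}$ turns $\sigma_{a,b}$ into $\chi_{a-b+1}$. Thus (\ref{powers}) says that $\sigma_1^a=\sum_kc_{a-k,k}\sigma_{a-k,k}$. Moreover, for a symmetric polynomial $\Psi$ that is homogeneous of degree $2d-2$,
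\begin{equation}\label{integral}
\int_{\Gr(2,d+1)}\Psi=\langle\Psi(q,q^{-1})\rangle.
\end{equation}
Indeed, both sides equal $1$ on $\sigma_{d-1,d-1}$ and vanish on the other Schur polynomials of this degree.

\section{The weighted count in genus 1: Proof of Theorem \ref{weighted}}\label{sec_weighted}

The genus plays no role until \S\ref{bezout}, so we keep the notation of Question \ref{question}.

\subsection{The weighted count}

\begin{defn}[{\cite{lian}}]\label{weight}
Consider the tuples $(V,p_{n+1},\ldots,p_r)$ in which $p_1,\ldots,p_r$ are distinct and $V$ is a pencil of degree $d$ with total vanishing $d_i$ at each $p_i$. If the vanishing sequence at $p_i$ is $(k_i,d_i-k_i)$, the \textbf{weight} of the tuple is $\prod_ic_{a_i-k_i,k_i}$. The sum of the weights is denoted $\wt N^g_{d_1,\ldots,d_r}$.
\end{defn}

Let $G=G^1_d(C)$ be the variety of pencils of degree $d$, and assume that $2d-g-2\ge0$. Then $G$ is smooth and projective of dimension $2d-g-2$. For $g=1$ this is clear, as $G$ is a $\Gr(2,d)$-bundle over $\Pic^d(C)$. In general it is Gieseker's theorem \cite[V.1.6]{acgh}. Define
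\[
Z=\Big\{(V,p_{n+1},\ldots,p_r)\in G\times C^{3g}:\ \Wr(V)=\sum_{i=1}^ra_ip_i\Big\},
\]
with its scheme structure as a fiber product over $\Sym^{2d+2g-2}C$. The points $p_i$ are allowed to coincide here.

\subsection{Multiplicities}
We first describe a local model. Fix $M\ge a+2$ and let $Q=\Gr(2,\bC[t]/t^M)$. The planes with vanishing sequence $(b_0,b_1)$ at $t=0$ form a Schubert cell of codimension $b_0+b_1-1$, whose closure has class $\sigma_{b_1-1,b_0}$. Let $Y_a\subset Q$ be the subscheme defined by the vanishing of the first $a$ coefficients of $u\frac{dv}{dt}-v\frac{du}{dt}$, where $u,v$ is a basis of the plane.

\begin{lem}\label{model}
The scheme $Y_a$ is a complete intersection of codimension $a$. Its components are the closures of the cells with vanishing sequence $(k,a+1-k)$, for $0\le k\le a/2$, and they have multiplicities $c_{a-k,k}$.
\end{lem}

\begin{proof}
The $a$ equations are linear in the Pl\"ucker coordinates, and their zero set is the union of the cells of codimension at least $a$. So $Y_a$ is a complete intersection with the stated components, and its class is $\sigma_1^a=\sum c_{a-k,k}\sigma_{a-k,k}$. The classes $\sigma_{a-k,k}$ are linearly independent, so their coefficients are the multiplicities.
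\end{proof}

\begin{prop}\label{length}
The scheme $Z$ is finite, of length $\wt N^g_{d_1,\ldots,d_r}$.
\end{prop}

\begin{proof}
Let $z=(V,p_{n+1},\ldots,p_r)\in Z$, and let $f$ be the cover obtained by removing the base-points of $V$. It is unramified outside $\Wr(V)$, so the $p_i$ are distinct by Lemma \ref{hurwitz}(a). The points of $Z$ are therefore exactly the tuples of Definition \ref{weight}. We must show that $z$ is isolated and that its length is its weight.

Take $M>\max d_i$. Choose local coordinates on $C$, and local trivializations of the universal line bundle, near the $p_i$. On a neighborhood $U$ of $z$ in $G\times C^{3g}$, taking Taylor polynomials of the sections of the pencil at the $r$ marked points defines a morphism
\[
j:U\to Q^r.
\]
We may assume that the marked points stay distinct on $U$. The Wronskian then contains $\sum a_ip_i$ exactly when its first $a_i$ Taylor coefficients at $p_i$ vanish for every $i$. These two divisors have the same degree, so
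\[
Z\cap U=j^{-1}(Y)\quad\text{as schemes, where }Y=Y_{a_1}\times\cdots\times Y_{a_r}.
\]
Let $O\subset Q^r$ be the product of Schubert cells containing $j(z)$. It is smooth of codimension $\sum a_i=\dim U$. By Lemma \ref{model}, near $j(z)$ the scheme $Y$ is a local complete intersection whose cycle is $[O]$ times the weight of $z$.

A tangent vector at $z$ whose image is tangent to $O$ is a first-order deformation preserving the vanishing sequence $(k_i,d_i-k_i)$ along each $p_i$. Removing the base divisor $\sum k_ip_i$ from it gives a deformation of $(f,p_{n+1},\ldots,p_r)$ as in Lemma \ref{hurwitz}(b). This deformation is trivial. Restoring the base divisor, we see that the tangent vector is zero.

Hence $j$ meets $O$ transversely at $z$, and $z$ is isolated in $Z$. Since $U$ is smooth and $Y$ is a local complete intersection, the length of $j^{-1}(Y)$ at $z$ is the intersection multiplicity of $j$ with the cycle $[Y]$, by \cite[Proposition 7.1 and \S8.2]{fulton}. By transversality, this is the weight of $z$.
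\end{proof}

\subsection{Proof of Theorem \ref{weighted}}\label{bezout}
Now let $C=E$ be an elliptic curve with origin $p_1$, so that $\sum a_i=2d$. Fix a line bundle $L$ of degree $d$, and put
\[
G_L=\Gr(2,H^0(L)),\qquad X=\Big\{(y_1,\ldots,y_4)\in E^4:\ \sum a_iy_i\in|L^2|\Big\}.
\]
The variety $G_L\cong\Gr(2,d)$ has dimension $2d-4$. The variety $X$ is a translate of the kernel of a nonzero homomorphism $E^4\to E$, so it is smooth of pure dimension $3$. Both map to $|L^2|\cong\bP^{2d-1}$, by $V\mapsto\Wr(V)$ and $(y_i)\mapsto\sum a_iy_i$ respectively. Let $Z'$ be their fiber product.

Write $\tau_y$ for translation by $y$. The map $y\mapsto\tau_y^*L$ from $E$ to $\Pic^d(E)$ is \'etale of degree $d^2$. Hence so is its base change
\[
G_L\times E^4\to G\times E^3,\qquad(V,y_1,\ldots,y_4)\mapsto(\tau_{y_1}^*V,\ y_2-y_1,\ y_3-y_1,\ y_4-y_1).
\]
The preimage of $Z$ is $Z'$. By Proposition \ref{length}, $Z'$ is finite of length $d^2\wt N_{d_1,d_2,d_3,d_4}$. Let $\zeta$ be the hyperplane class of $|L^2|$. B\'ezout's theorem, obtained by pulling back the class of the diagonal of $|L^2|\times|L^2|$, gives
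\[
d^2\wt N_{d_1,d_2,d_3,d_4}=\int_{G_L}\zeta^{2d-4}\cdot\int_X\zeta^3 .
\]

The Wronskian is linear in the Pl\"ucker coordinates. So $\zeta$ pulls back to $\sigma_1$ on $G_L$, and the first factor is $C_{d-2}$ by (\ref{integral}).

The divisors containing a given point form a hyperplane in $|L^2|$. So $\zeta$ pulls back to $\sum a_it_i$ on $X$, where $t_i$ is the class of a point on the $i$-th factor of $E^4$. If we fix general values for all coordinates but $y_l$, the equation of $X$ has $a_l^2$ solutions $y_l$. As $t_i^2=0$, we get
\[
\int_X\zeta^3=3!\sum_{l=1}^4a_l^2\prod_{i\ne l}a_i=6\,a_1a_2a_3a_4\sum_{l=1}^4a_l=12d\,a_1a_2a_3a_4.
\]
Multiplying the two factors and dividing by $d^2$ proves the theorem.\qed

\section{Base-point-free pencils in genus 1: Proof of Theorems \ref{unweighted} and \ref{duality}}\label{sec_unweighted}

\subsection{Laurent polynomial formula}
For arbitrary $d_1,\ldots,d_r\ge1$, let $d$ be determined by (\ref{RH}), and declare both counts to be zero if $d$ is not a positive integer. Define a multilinear form $\Lambda$ on $\bC[x]^r$ by
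\[
\Lambda(\chi_{d_1},\ldots,\chi_{d_r})=N^g_{d_1,\ldots,d_r}.
\]
Removing base-points matches the pencils with vanishing sequences $(k_i,d_i-k_i)$ with the covers having ramification indices $d_i-2k_i$. By (\ref{powers}) and Definition \ref{weight}, this says that
\begin{equation}\label{basis}
\Lambda(x^{a_1},\ldots,x^{a_r})=\wt N^g_{d_1,\ldots,d_r}.
\end{equation}

For the rest of this section $g=n=1$. Let $D=q\frac{d}{dq}$, so that $Dx=s$, $Ds=x$ and $D\chi_e=P_{e-1}$.

\begin{proof}[Proof of Theorem \ref{unweighted}(b)]
We claim that for all $\phi_i\in\bC[x]$,
\[
\Lambda(\phi_1,\phi_2,\phi_3,\phi_4)=\CT(D\phi_1\,D\phi_2\,D\phi_3\,D\phi_4).
\]
It suffices to take $\phi_i=x^{a_i}$. Both sides vanish if $\sum a_i$ is odd or less than $4$. If $\sum a_i=2d\ge4$, then by (\ref{bracket}) the right side is $a_1a_2a_3a_4$ times
\[
\CT(s^4x^{2d-4})=-2\langle(x^2-4)x^{2d-4}\rangle=8C_{d-2}-2C_{d-1}=\frac{12C_{d-2}}{d}.
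\]
The claim follows from Theorem \ref{weighted} and (\ref{basis}). Now take $\phi_i=\chi_{d_i}$.
\end{proof}

\subsection{Schubert cycle formula}

\begin{proof}[Proof of Theorem \ref{unweighted}(a)]
Differentiating $(1-xt+t^2)^{-1}$ in $x$ shows that
\[
\chi_e'=\sum_{u+v=e-2}\chi_{u+1}\chi_{v+1}.
\]
Also, $8\sigma_{11}-2\sigma_1^2$ specializes to $8-2x^2=-2s^2$. By (\ref{integral}) and (\ref{bracket}), the integral in (a) is
\[
\Big\langle-2s^2\prod_i\chi_{d_i}'\Big\rangle=\CT\prod_is\chi_{d_i}'=\CT\prod_iP_{d_i-1}.\qedhere
\]
\end{proof}

\subsection{Explicit formula and duality}
We expand all rational functions as Laurent series in $q^{-1}$. Put $\gamma=x/s$, and for $y\in\bZ$ let
\[
A_y=D(q^y/s)=(y-\gamma)\,q^y/s,\qquad\text{so that}\qquad P_{e-1}=A_e-A_{-e}.
\]
For integers $y_1,\ldots,y_4$ with even sum $2\ell$, put $\Phi(y_1,\ldots,y_4)=\CT(A_{y_1}A_{y_2}A_{y_3}A_{y_4})$. This is symmetric in the $y_i$. It vanishes for $\ell\le0$, because $A_y$ has degree at most $y-1$.

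\begin{lem}\label{Phi}
Let $z_i=y_i-\ell/2$. For $\ell\ge0$,
\[
\Phi(y_1,\ldots,y_4)=\frac{\ell(\ell^2-1)}{6}\,z_1z_2z_3z_4+\frac{\ell(\ell^2-1)(\ell^2-4)}{120}\left(\frac12\sum z_i^2-\frac{\ell^2+12}{28}\right).
\]
In particular, $\Phi(y_1,\ldots,y_4)=\Phi(\ell-y_1,\ldots,\ell-y_4)$ for every $\ell$.
\end{lem}

\begin{proof}
For $\ell\ge0$, the binomial series gives
\[
I_k:=\CT(q^{2\ell}s^{-2k})=\frac{\ell(\ell^2-1)\cdots(\ell^2-(k-1)^2)}{(2k-1)!}.
\]
The constant term of $D(q^{2\ell}s^{-2k})$ is zero, so $\CT(\gamma q^{2\ell}s^{-2k})=\ell I_k/k$. Put $\omega=q^{2\ell}s^{-4}$. Since $\gamma^2=1+4s^{-2}$, the constant terms of $\gamma^j\omega$ for $j=0,\ldots,4$ are
\[
I_2,\qquad\tfrac{\ell}{2}I_2,\qquad I_2+4I_3,\qquad\tfrac\ell2I_2+\tfrac{4\ell}3I_3,\qquad I_2+8I_3+16I_4.
\]
With $\eta=\ell/2-\gamma$, it follows that $\CT(\eta\omega)=0$ and
\begin{align*}
\CT(\eta^2\omega)&=-\tfrac14(\ell^2-4)I_2+4I_3=-I_3,\\
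\CT(\eta^4\omega)&=-\tfrac1{16}(3\ell^2+4)(\ell^2-4)I_2+\big(\tfrac{10}3\ell^2+8\big)I_3+16I_4=-\tfrac1{28}(\ell^2+12)I_3.
\end{align*}
Now expand $\Phi=\CT\big(\omega\prod(z_i+\eta)\big)$, using $\sum z_i=0$ and $\sum_{i<j}z_iz_j=-\frac12\sum z_i^2$. This gives the formula. The substitution $y_i\mapsto\ell-y_i$ fixes $\ell$ and negates the $z_i$, which proves the last assertion.
\end{proof}

Write $N=N_{d_1,d_2,d_3,d_4}$. For each $i$ we have
\begin{equation}\label{half}
N=-2\CT\Big(A_{-d_i}\prod_{j\ne i}P_{d_j-1}\Big).
\end{equation}
Indeed, each $P_{d_j-1}$ is divisible by $s$, so $A_{\pm d_i}\prod_{j\ne i}P_{d_j-1}$ are Laurent polynomials. The substitution $q\mapsto q^{-1}$ exchanges $A_{d_i}$ with $A_{-d_i}$ and negates each $P_{d_j-1}$. The constant terms of these two Laurent polynomials are therefore opposite, and their difference is $N$.

\begin{proof}[Proof of Theorem \ref{duality}]
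Let $S_k$ be the sum of the numbers $\Phi(\pm d_1,\ldots,\pm d_4)$ with exactly $k$ minus signs. Since $d_i\le d+1$, the terms with $k\ge3$ have $\ell<0$ and vanish. Theorem \ref{unweighted}(b) thus gives $N=S_0-S_1+S_2$. Summing (\ref{half}) over $i$ gives $-2N=S_1-2S_2$. Adding these equations, we find
\[
N=S_2-S_0.
\]
By the last assertion of Lemma \ref{Phi},
\[
\Phi(d_1,d_2,d_3,d_4)=\Phi(d_1',d_2',d_3',d_4'),\qquad\Phi(d_1,d_2,-d_3,-d_4)=\Phi(-d_1',-d_2',d_3',d_4'),
\]
and likewise for the other terms of $S_2$. So $S_0$ and $S_2$ are unchanged by $d_i\mapsto d_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unweighted}(c)]
Suppose first that $d_1+d_4\ge d_2+d_3$, and expand (\ref{half}) with $i=1$. Every term with a second minus sign has $2\ell\le d_2+d_3-d_1-d_4\le0$. Hence
\[
N=-2\Phi(-d_1,d_2,d_3,d_4).
\]
Here $\ell=d_1'$. With $(a,b,c)=(d_2',d_3',d_4')$, the numbers $2z_i$ are
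\[
-a-b-c,\qquad-a+b+c,\qquad a-b+c,\qquad a+b-c.
\]
So $z_1z_2z_3z_4=-H(a,b,c)/16$ and $\sum z_i^2=a^2+b^2+c^2$, and Lemma \ref{Phi} gives $N=F(a,b,c;d_1')$. If instead $d_1+d_4\le d_2+d_3$, apply this to $(d_4',d_3',d_2',d_1')$ and use Theorem \ref{duality}.
\end{proof}

\section{The general case}\label{sec_general}

Proposition \ref{length} and (\ref{basis}) hold in every genus $g\ge1$. It remains to find the length of $Z$, with a Chern class computation in place of B\'ezout's theorem.

\subsection{Proof of Theorem \ref{general}}
The proposed formula is multilinear in the $\chi_{d_i}$. By (\ref{basis}), it suffices to show that replacing each $\chi_{d_i}$ by $x^{a_i}$ in it yields $\wt N^g=\wt N^g_{d_1,\ldots,d_r}$. Both sides vanish if $\sum a_i$ is odd, or if $a_i=0$ for some $i>n$. So we may assume that $d$ is an integer with $2d-g-2=\sum a_i-3g\ge0$. After the substitution $t_i\mapsto x^{1-a_i}t_i$, the assertion becomes
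\begin{equation}\label{goal}
\wt N^g=\left\langle x^{2(d-g-1)}\,[t_{n+1}\cdots t_r]\,\frac{\big(x^2+(x^2-4)\sum_{i>n}a_i(a_i-1)t_i\big)^g}{1-\sum_{i>n}a_it_i}\right\rangle.
\end{equation}

We work in rational cohomology. Let $t_i$ be the class of a point on the factor of $C^{3g}$ parametrizing $p_i$, and put $\xi=\sum_{i>n}a_it_i$. Let $J=\Pic^d(C)$, with theta class $\theta$, and let $\pi$ denote projections along $C$. We normalize Poincar\'e bundles to be trivial over a general point of $C$. In any degree $e$, the derived push-forward of such a bundle has rank $e-g+1$ and total Chern class $\exp(-\theta)$, see \cite[VIII.2]{acgh}. Let $\cL$ be the Poincar\'e bundle on $C\times J$.

\medskip\noindent\emph{Step 1: reduction to $J\times C^{3g}$.}
Let $\cD=\sum a_ip_i$ be the universal divisor, and let $\cF=\pi_*(\cL^2\otimes K_C|_{\cD})$. This is a bundle of rank $R=2d+2g-2$ on $J\times C^{3g}$. Let $S$ be the tautological bundle of rank 2 on $G$, and put $h=c_1(S^\vee)$. Restricting the Wronskian to $\cD$ gives a section of $\det S^\vee\otimes\cF$ with zero scheme $Z$. By Proposition \ref{length},
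\[
\wt N^g=\sum_{j\ge0}\int_{G\times C^{3g}}h^jc_{R-j}(\cF).
\]

We push forward along $\nu:G\to J$. Let $\Gamma\subset C$ be a reduced divisor of large degree $M$, and put $\cE=\pi_*\cL(\Gamma)$, of rank $d+M-g+1$. By \cite[IV.3]{acgh}, $G$ is the zero scheme in $\Gr(2,\cE)$ of the map from $S$ to $\pi_*(\cL(\Gamma)|_\Gamma)$, which is a sum of $M$ topologically trivial line bundles. As $G$ has the expected dimension, its class is $(u_1u_2)^M$, where $u_1,u_2$ are the Chern roots of $S^\vee$.

The Gysin formula \cite{dp} states that for a bundle of rank $\rho$ with Segre classes $s_i$, the push-forward of a symmetric polynomial $\Psi(u_1,u_2)$ from its Grassmannian of 2-planes is
\[
[u_1^{\rho-1}u_2^{\rho-2}]\ (u_1-u_2)\,\Psi(u_1,u_2)\sum_{i,i'\ge0}s_is_{i'}u_1^{-i}u_2^{-i'}.
\]
For $\cE$ we have $s_i=\theta^i/i!$. Writing $j=2(d-g-1)+k$, we obtain
\[
\nu_*h^j=[u_1^{d-g}u_2^{d-g-1}]\ (u_1-u_2)(u_1+u_2)^j\exp\Big(\frac{u_1+u_2}{u_1u_2}\,\theta\Big)=\langle x^{j+k}\rangle\frac{\theta^k}{k!}
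\]
for $k\ge0$, and $\nu_*h^j=0$ for $k<0$. Since $R-j=4g-k$, and $c_i(\cF)=0$ for $i>R$, this gives
\begin{equation}\label{step1}
\wt N^g=\left\langle x^{2(d-g-1)}\int_{J\times C^{3g}}\exp(x^2\theta)\,c(\cF)\right\rangle.
\end{equation}

\medskip\noindent\emph{Step 2: the Chern class of $\cF$.}
In $K$-theory,
\[
\cF=R\pi_*(\cL^2\otimes K_C)-R\pi_*(\cL^2\otimes K_C(-\cD)).
\]
The bundle $\cL^2\otimes K_C$ is the pullback of a Poincar\'e bundle under $L\mapsto L^2\otimes K_C$, which multiplies $\theta$ by $4$. The bundle $\cL^2\otimes K_C(-\cD)$ defines a map $\mu:J\times C^{3g}\to\Pic^0(C)$. It is the pullback of a Poincar\'e bundle under $\mu$, twisted by a line bundle of class $-\xi$ from the base. A $K$-theory class of rank $g-1$ with Chern classes $c_i$ has total Chern class $\sum c_i(1-\xi)^{g-1-i}$ after such a twist. Therefore
\[
c(\cF)=\exp(-4\theta)\,(1-\xi)^{g-1}\exp\Big(\frac{\mu^*\theta}{1-\xi}\Big).
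\]

\medskip\noindent\emph{Step 3: integration.}
Choose a symplectic basis $\alpha_j,\beta_j$ of $H^1(C)=H^1(J)$, so that $\theta=\sum_{j=1}^g\alpha_j\beta_j$. Let $\alpha_j^{(i)}$ be the pullback of $\alpha_j$ from the factor parametrizing $p_i$. Put $\bar\alpha_j=\sum_{i>n}a_i\alpha_j^{(i)}$, and define $\bar\beta_j$ similarly. Then $\mu^*\theta=\sum_j(2\alpha_j-\bar\alpha_j)(2\beta_j-\bar\beta_j)$. With $A=x^2-4$ and $B=(1-\xi)^{-1}$, the integrand of (\ref{step1}) is
\[
B^{1-g}\prod_{j=1}^g(1+A\alpha_j\beta_j)\big(1+B(2\alpha_j-\bar\alpha_j)(2\beta_j-\bar\beta_j)\big).
\]
Integration over $J$ takes the coefficient of $\alpha_j\beta_j$ in each factor, and gives
\[
B^{1-g}\prod_{j=1}^g(A+4B+AB\,\bar\alpha_j\bar\beta_j)=\frac1{1-\xi}\prod_{j=1}^g\big(x^2+(x^2-4)(\bar\alpha_j\bar\beta_j-\xi)\big).
\]
The class $\bar\alpha_j\bar\beta_j$ is $\sum_{i>n}a_i^2t_i$ plus multiples of $\alpha_j^{(i)}\beta_j^{(i')}$ with $i\ne i'$. The latter terms contribute nothing to the integral over $C^{3g}$. Indeed, $\alpha_j^{(i)}$ pairs nontrivially only with $\beta_j^{(i)}$, and the index $j$ occurs in no other factor of the product. Replacing $\bar\alpha_j\bar\beta_j$ by $\sum_{i>n}a_i^2t_i$ gives (\ref{goal}).\qed

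\medskip
For example, take $n=0$ and all $d_i=3$, so that $\chi_3'=2x$ and $\chi_3''=2$. Then
\[
\frac{N^g_{3,\ldots,3}}{(3g)!}=16^g\big\langle x^{2g}(x^2-2)^g\big\rangle=16^g\sum_{i=0}^g(-2)^i\binom giC_{2g-i},
\]
which is the alternating Catalan number of \cite{fmnp}.

\subsection{The degeneration formula}

\begin{cor}[{\cite[Theorem 1.5 and Proposition 5.4]{lian}}]\label{comb}
We have
\[
N^g_{d_1,\ldots,d_r}=\sum_{(T_1,\ldots,T_g)}\ \sum_{e_1,\ldots,e_g\ge1}\big\langle\chi_{d_1}\cdots\chi_{d_n}\chi_{e_1}\cdots\chi_{e_g}\big\rangle\prod_{j=1}^gN_{e_j,(d_i)_{i\in T_j}},
\]
where the first sum is over ordered partitions of $\{n+1,\ldots,r\}$ into triples.
\end{cor}

By (\ref{integral}), the brackets are the Schubert intersection numbers attached to the spine of the comb in \cite{lian}. The index $e_j$ is the difference of the two vanishing orders at the $j$-th node.

\begin{proof}
For a triple $T$, put $\psi_T=\prod_{i\in T}\chi_{d_i}'$ and $\Theta_T=6x\psi_T+2(x^2-4)\psi_T'$. For $g=n=1$, Theorem \ref{general} reads $N_{e,(d_i)_{i\in T}}=\langle\chi_e\Theta_T\rangle$. By (\ref{bracket}), $\Theta_T=\sum_eN_{e,(d_i)_{i\in T}}\chi_e$. It thus suffices to show that the coefficient in Theorem \ref{general} equals $\sum_{(T_1,\ldots,T_g)}\prod_j\Theta_{T_j}$.

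Both are linear combinations of the terms
\[
x^{g-k}(x^2-4)^k\prod_{i\in I}\chi_{d_i}''\prod_{i>n,\ i\notin I}\chi_{d_i}',
\]
where $I\subset\{n+1,\ldots,r\}$ has $k\le g$ elements. In the former, this term occurs $(3g-k)!\,g!/(g-k)!$ times. In the latter, it occurs $2^k6^{g-k}$ times for each partition that places the elements of $I$ in different triples. The number of such partitions is $(3g-k)!\,g!/\big((g-k)!\,2^k6^{g-k}\big)$, so the two agree.
\end{proof}

\end{document}
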